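\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\lam}{\lambda}
\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}

\begin{document}

\title[Global Existence for DNLS by a Contour Integral]
{Global Existence for the Derivative Nonlinear Schr\"odinger Equation
by a Contour Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

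\begin{abstract}
We give a short, self-contained proof of the global existence theorem of Liu,
Perry and Sulem for the derivative nonlinear Schr\"odinger equation in
$H^{2,2}(\R)$. One application of Cauchy's theorem to a product of Jost
solutions bounds the amplitude of a solution by conserved quantities, and
Gronwall's inequality then gives global existence and Lipschitz dependence on
the data. No estimate for the inverse scattering map is needed. The argument is
unaffected by eigenvalues and spectral singularities, so it covers all data in
$H^{2,2}(\R)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{DNLS1}
iu_t+u_{xx}=i(|u|^2u)_x
\end{equation}
is a model for Alfv\'en waves in a magnetized plasma. In terms of
\begin{equation}\label{gauge}
q(x,t)=u(x,t)\exp\Big(-i\int_{-\infty}^x|u(y,t)|^2\,dy\Big)
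\end{equation}
it reads
\begin{equation}\label{DNLS2}
iq_t+q_{xx}+iq^2\bar q_x+\tfrac12|q|^4q=0 .
\end{equation}
The mass $M=\int|q|^2\,dx$ is conserved and scale invariant. Hayashi and Ozawa
\cite{HO92} obtained global solutions for $M<2\pi$, and Wu \cite{Wu15} for
$M<4\pi$. For larger data, mass, momentum and energy do not control the $H^1$
norm.

The known results for arbitrary mass use the Lax pair of Kaup and Newell
\cite{KN78}, in one of two ways. The first is to construct the solution by
inverse scattering. After work of Lee \cite{Lee89} in the Schwartz class, Liu,
Perry and Sulem \cite{LPS16} did this in the space
\[
H^{2,2}(\R)=\{q\in H^2(\R):x^2q\in L^2(\R)\}
\]
for data without eigenvalues or spectral singularities. Pelinovsky and
Shimabukuro \cite{PS18} proved a parallel result in a slightly larger space, and
Jenkins, Liu, Perry and Sulem \cite{JLPS20} removed the spectral assumption.
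These proofs need Sobolev estimates for the direct scattering map, a solvability
theory for a Riemann--Hilbert problem (RHP), and weighted estimates for the
solution of that problem.

The second way is to prove an a priori bound. Bahouri and Perelman \cite{BP22}
did so in $H^{1/2}$ using regularized determinants, profile decompositions and
B\"acklund transformations. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV23}
proved $L^2$-equicontinuity of orbits by a frequency decomposition of the
determinant and an induction on eigenvalues, again with B\"acklund
transformations. This led to well-posedness in $L^2$ \cite{HKNV26}. These works
treat much rougher data than we do.

Here we show that in $H^{2,2}(\R)$ an a priori bound follows from Cauchy's
theorem and two elementary facts about a $2\times2$ system of ordinary
differential equations. This proves the main theorem of \cite{LPS16} with none
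of the tools just listed.

\subsection{DNLS as an Integrable System}

For $q\in H^{2,2}(\R)$, the spectral problem associated with \eqref{DNLS2} is
\begin{equation}\label{LS}
\psi'=\begin{pmatrix}-i\lam-\frac i2|q|^2&q\\[2pt]
\lam\bar q&i\lam+\frac i2|q|^2\end{pmatrix}\psi ,
\end{equation}
where a prime denotes $d/dx$. For $\Imag\lam\ge0$, let $e^{-i\lam x}f(x,\lam)$
and $e^{i\lam x}h(x,\lam)$ be the \emph{Jost solutions} of \eqref{LS},
normalized by
\[
\lim_{x\to-\infty}f(x,\lam)=(1,0)^T,\qquad
\lim_{x\to+\infty}h(x,\lam)=(0,1)^T .
\]
They are constructed in Lemma \ref{lem:jost}. The \emph{scattering data} are
\[
a(\lam)=f_1h_2-f_2h_1,\qquad
\beta(\lam)=\lim_{x\to-\infty}e^{2i\lam x}h_1(x,\lam),\qquad
\rho=\beta/\bar a .
\]
The Wronskian $a$ does not depend on $x$. The function $\beta$ is defined for
real $\lam$, and $\rho$ for real $\lam$ with $a(\lam)\neq0$. We set
\[
U=\{q\in H^{2,2}(\R):a(\lam)\ne0\text{ whenever }\Imag\lam\ge0\}
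\]
and write $\calR q=\rho$ for $q\in U$.

\begin{problem}\label{RHP}
Given $\rho$ and $x\in\R$, find a row vector $\mathbf N=(N_1,N_2)$, analytic in
$\bbC\setminus\R$, such that $\mathbf N-(1,0)$ lies in the Hardy space
$\mathcal H^2$ of each half-plane $\bbC^\pm$ and the boundary values satisfy
\[
\mathbf N_+=\mathbf N_-J,\qquad
J=\begin{pmatrix}1-\lam|\rho|^2&\rho e^{-2i\lam x}\\
-\lam\bar\rho e^{2i\lam x}&1\end{pmatrix}.
\]
\end{problem}

The inverse scattering map is $(\calI\rho)(x)=\lim2i\lam N_2(x,\lam)$, where
$\lam\to\infty$ nontangentially. The set $U$ and the maps $\calR$, $\calI$ are
those of \cite[\S1]{LPS16}. In the notation used there, $f$ is the first column
of $n^-$, $h$ is the second column of $n^+$, and
$\alpha(\lam)=\overline{a(\bar\lam)}$.

\subsection{Summary of Results}

\begin{theorem}\label{thm:main}
\textup{(i)} For every $q_0\in H^{2,2}(\R)$, equation \eqref{DNLS2} has a unique
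solution $q\in C(\R,H^{2,2}(\R))$ with $q(0)=q_0$. If $q_0$ and $\tilde q_0$
have $H^{2,2}$ norm at most $K$, then for every $T>0$
\begin{equation}\label{lip}
\sup_{|t|\le T}\norm{q(t)-\tilde q(t)}{H^{2,2}}
\le C(K,T)\norm{q_0-\tilde q_0}{H^{2,2}} .
\end{equation}
In particular, $(q_0,t)\mapsto q(t)$ is continuous from $H^{2,2}(\R)\times\R$ to
$H^{2,2}(\R)$.

\textup{(ii)} The set $U$ is open, contains $0$, and is invariant under the
flow. For $q_0\in U$,
\begin{equation}\label{formula}
q(t)=\calI\big[e^{-4i\lam^2t}\,\calR q_0\big],
\end{equation}
and the RHP that defines the right-hand side is uniquely solvable for all $x$
and $t$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main result of \cite{LPS16}, Theorem 1.4
there. That result says that the map \eqref{formula} is continuous on
$U\times\R$ and Lipschitz continuous in $q_0$, the Lipschitz bounds being local
(see \cite[Proposition 6.3]{LPS16}). The bound \eqref{lip} is uniform on every
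bounded set. Part (i) by itself is the main theorem of \cite{JLPS20}. We neither
use nor reprove the separate mapping properties of $\calR$ and $\calI$
established in those papers.
\end{remark}

The map \eqref{gauge} and its inverse are Lipschitz on bounded subsets of
$H^{2,2}(\R)$ and exchange the solutions of \eqref{DNLS1} and \eqref{DNLS2}
(Appendix \ref{app}). Hence:

\begin{corollary}
Theorem \ref{thm:main}\textup{(i)} also holds for equation \eqref{DNLS1}.
\end{corollary}

The new ingredient is the following inequality, in which time plays no part.
Write
\[
r(\lam)=|\lam|^{1/2}|\rho(\lam)| .
\]

\begin{theorem}\label{thm:bound}
Let $q\in H^{2,2}(\R)$ have mass $M$, and let $R>0$ be such that
\begin{equation}\label{hyp}
\begin{aligned}
|a(\lam)|&\ge1/2&&\text{for }\Imag\lam\ge0,\ |\lam|\ge R,\\
|\lam|\,r(\lam)&\le R/2&&\text{for }\lam\in\R,\ |\lam|\ge R.
\end{aligned}
\end{equation}
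Then
\begin{equation}\label{bound}
\norm{q}{\infty}^2\le41\,e^{4M}\Big(R+\int_{|\lam|\ge R}r(\lam)\,d\lam\Big).
\end{equation}
\end{theorem}

Condition \eqref{hyp} holds for large $R$, and $M$, $a$ and $r$ are conserved.
So \eqref{bound} bounds a solution in $L^\infty$ for as long as it exists, and
this is enough to continue it.

To prove \eqref{bound} we fix $x$ and integrate $g=f_2h_1/a$, times an explicit
weight, along a contour that avoids the disc $|\lam|<R$. At infinity $g$ behaves
like $|q(x)|^2/(4\lam)$. Off the real axis, $f_2h_1$ is bounded in terms of the
mass. On the real axis, $g$ equals $\lam|h_1|^2$ up to an error proportional to
$r$. We have no time-independent bound for $h_1$, but the weight makes
$|h_1|^2$ enter with a favorable sign, so none is needed.

Several ingredients are borrowed. The cubic system of Section \ref{sec:prelim}
is due to Hayashi and Ozawa \cite{H93,HO92}. The material of Section
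\ref{sec:direct} is standard; the reduction to Zakharov--Shabat form comes from
\cite{KN78} and is used in the same way in \cite{PS18}. The function $g$ is
essentially an entry of the diagonal Green's function, which is central in
\cite{HKNV26}. Recovering a potential from a spectral integral of such a
function is the idea of the trace formulas of Deift and Trubowitz \cite{DT79}
and of Gesztesy and Simon \cite{GS96} for Schr\"odinger operators. Lemma
\ref{lem:mass} is an analogue for Jost solutions of the determinant bound in
\cite[Proposition 2.1]{BP22}. Enclosing all zeros of $a$ in one disc is Zhou's
device \cite{Zhou89}, also used in \cite{JLPS20}, and our exponential weight is
of the kind familiar from Phragm\'en--Lindel\"of arguments. To our knowledge,
Theorem \ref{thm:bound} and its use for global existence are new.

Section \ref{sec:prelim} reduces Theorem \ref{thm:main}(i) to an $L^\infty$
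bound, and Section \ref{sec:direct} proves what we need about the scattering
data. Section \ref{sec:bound} contains the proofs of Theorems \ref{thm:bound}
and \ref{thm:main}(i). Theorem \ref{thm:main}(ii) is proved in Section
\ref{sec:ist}. Two algebraic computations are left to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Function Spaces}

We write $\norm{\cdot}{p}$ for the norm of $L^p(\R)$ and set
$X=\{v\in H^1(\R):xv\in L^2(\R)\}$. The Fourier transform is an isomorphism of
$X$. Since $xe^{it\partial_x^2}=e^{it\partial_x^2}(x-2it\partial_x)$, the free
Schr\"odinger group is strongly continuous on $X$, with norm $O(1+|t|)$. We use
the standard estimates
\begin{gather}
\norm{v}{1}+\norm{v}{\infty}\lesssim\norm{v}{X},\qquad
\norm{xvw}{\infty}\le\norm{(xvw)'}{1}\lesssim\norm{v}{X}\norm{w}{X},
\label{X}\\
\norm{vw}{Y}\lesssim\norm{v}{\infty}\norm{w}{Y}+\norm{v}{Y}\norm{w}{\infty},
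\qquad Y=X\text{ or }H^k,\ k\ge1.\label{tame}
\end{gather}
The identity $\norm{xq'}{2}^2=\norm{q}{2}^2-\Real\int x^2\bar qq''$ shows that
$\norm{q'}{X}\lesssim\norm{q}{H^{2,2}}$. Therefore
\[
P(q)=q'+\tfrac i2|q|^2q
\]
defines a map from $H^{2,2}(\R)$ to $X$ that is Lipschitz on bounded sets.

\subsection{The Local Cauchy Problem}

Let $L=i\partial_t+\partial_x^2$. Equation \eqref{DNLS2} says that
$Lq=-iq^2\overline{P(q)}$. Following \cite{H93,HO92}, we consider the system
\begin{equation}\label{sys}
Lq=-iq^2\bar p,\qquad Lp=ip^2\bar q,\qquad(q,p)|_{t=0}=(q_0,P(q_0)).
\end{equation}
By \eqref{tame}, its nonlinearity is Lipschitz on bounded subsets of $X\times X$
and of $H^k\times H^k$. For $q_0\in H^{2,2}(\R)$, the contraction principle
gives a solution in $C(I,X\times X)$ on a maximal interval $I$. It is unique in
$C(I,H^1\times H^1)$, its norm blows up at any finite endpoint of $I$, and it
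depends continuously on the data on compact subintervals of $I$.

If $q_0\in\calS(\R)$, then \eqref{tame} and Gronwall's inequality give
$q,p\in C^1(I,H^k)$ for all $k$. We call these solutions \emph{smooth}. On
compact subintervals of $I$, every solution is a limit of smooth ones.

\begin{lemma}\label{lem:local}
Let $q_0\in H^{2,2}(\R)$. Then $p=P(q)$ on $I$, and $q$ is the unique solution
of \eqref{DNLS2} in $C(I,H^{2,2}(\R))$ with $q(0)=q_0$. For two solutions on a
compact interval $I'\ni0$,
\begin{equation}\label{lip.loc}
\sup_{t\in I'}\norm{q(t)-\tilde q(t)}{H^{2,2}}
\le C\norm{q_0-\tilde q_0}{H^{2,2}},
\end{equation}
where $C$ depends only on $I'$ and on bounds for $q_0,\tilde q_0$ in
$H^{2,2}(\R)$ and for $q,p,\tilde q,\tilde p$ in $C(I',X)$.
\end{lemma}

\begin{proof}
Write $P=P(q)$ and $w=p-P$. If $q\in C(I,H^2)$ and $p\in C(I,H^1)$ satisfy the
first equation in \eqref{sys}, the product rule gives (see Appendix \ref{app})
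\begin{equation}\label{LP}
LP=iP^2\bar q-iq^2\bar w_x-2iqP\bar w+\tfrac12|q|^4w .
\end{equation}
Taking $p=P$, we see that $(q,P(q))$ solves \eqref{sys} whenever $q\in C(I,H^2)$
solves \eqref{DNLS2}. This proves uniqueness.

Conversely, for a smooth solution of \eqref{sys},
\[
Lw=iq^2\bar w_x+i\bar q(p+P)w+2iqP\bar w-\tfrac12|q|^4w .
\]
Since $\int q^2\bar w\bar w_x=-\int qq_x\bar w^2$, the derivative
$\frac{d}{dt}\norm{w}{2}^2=2\Imag\int\bar w\,Lw$ is $O(\norm{w}{2}^2)$ locally
in time. As $w(0)=0$, we get $p=P(q)$. This identity passes to limits of smooth
solutions, so it holds for all $q_0\in H^{2,2}(\R)$. Hence $q$ solves
\eqref{DNLS2}, and
\[
q_x=p-\tfrac i2|q|^2q,\qquad L(x^2q)=2q+4xq_x-i(xq^2)(x\bar p).
\]
By \eqref{X} and \eqref{tame}, these formulas express $q_x\in X$ and
$L(x^2q)\in L^2$ as functions of $(q,p)\in X\times X$ that are Lipschitz on
bounded sets. Duhamel's formula for $x^2q$, which is valid in $\calS'(\R)$, now
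gives $q\in C(I,H^{2,2}(\R))$. It also reduces \eqref{lip.loc} to the same bound
for $(q-\tilde q,p-\tilde p)$ in $C(I',X\times X)$, which follows from
\eqref{sys} and Gronwall's inequality.
\end{proof}

\subsection{A Continuation Criterion}

\begin{proposition}\label{prop:cont}
Suppose that for every $K$ there is a constant $C(K)$ such that
$\sup_{t\in I}\norm{q(t)}{\infty}\le C(K)$ whenever
$\norm{q_0}{H^{2,2}}\le K$. Then Theorem \ref{thm:main}\textup{(i)} holds.
\end{proposition}

\begin{proof}
For smooth solutions, \eqref{sys} and $2\Real(q\bar p)=(|q|^2)_x$ give
\begin{equation}\label{cons}
\frac d{dt}\int|q|^2=-\int|q|^2(|q|^2)_x=0,\qquad
\frac d{dt}\int\bar pq_x=\int\big(\tfrac12q^2\bar p^2-i\bar p_xq_x\big)_x=0 .
\end{equation}
By approximation, all solutions conserve $M$ and $E=\Real\int\bar pq_x$. Since
\[
\norm{q_x}{2}^2\le|E|+\tfrac12\norm{q}{\infty}^2M^{1/2}\norm{q_x}{2},
\]
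the hypothesis bounds $\norm{q_x}{2}$, and hence $\norm{p}{2}$, in terms of $K$.
Duhamel's formula and the estimate
$\norm{e^{it\partial_x^2}}{L^1\to L^\infty}\le|t|^{-1/2}$ then give
\[
\norm{p(t)}{\infty}\lesssim\norm{p(0)}{H^1}
+|t|^{1/2}\sup_I\norm{p}{2}^2\norm{q}{\infty}\lesssim_K1+|t|^{1/2}.
\]
With $q$ and $p$ bounded in $L^\infty$, \eqref{tame} and Gronwall's inequality
bound their $X$ norms on $I\cap[-T,T]$ in terms of $K$ and $T$. Thus $I=\R$, and
\eqref{lip} follows from \eqref{lip.loc}.
\end{proof}

\section{The Direct Scattering Map}\label{sec:direct}

Set $s=-\frac i2\overline{P(q)}$. The substitution $\psi=G\chi$ turns
\eqref{LS} into the Zakharov--Shabat system $\chi'=A\chi$, where
\[
G=\begin{pmatrix}1&0\\\frac i2\bar q&1\end{pmatrix},\qquad
A=\begin{pmatrix}-i\lam&q\\s&i\lam\end{pmatrix}.
\]
Note that $\det G=1$ and that $G$ tends to the identity as $|x|\to\infty$.

\subsection{Large-\texorpdfstring{$\lam$}{lambda} Estimates}

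In this subsection $\norm{q}{H^{2,2}}\le K$, and implied constants depend only
on $K$. By \eqref{X}, the functions $q$, $q'$ and $s$ are bounded in
$L^1\cap L^\infty$.

\begin{lemma}\label{lem:jost}
The functions $f$, $h$ and $a$ exist, are analytic for $\Imag\lam>0$, and are
continuous for $\Imag\lam\ge0$. Moreover:
\begin{itemize}
\item[(i)] $|f_1-1|+|h_1|+|h_2-1|+|a-1|\lesssim(1+|\lam|)^{-1}$ and
$|f_2|\lesssim\min(1,|\lam|)$.
\item[(ii)] For each $x$, $f_2\to\frac i2\overline{q(x)}$ and
$2i\lam h_1\to q(x)$ as $\Imag\lam\to+\infty$.
\item[(iii)] For real $\lam$,
$2i\lam\beta(\lam)=\int_\R e^{2i\lam y}q'(y)\,dy+O(|\lam|^{-1})$.
\item[(iv)] $a$ and $\beta$ depend continuously on $q\in H^{2,2}(\R)$, uniformly
in $\lam$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $f=G\mu$ and $h=G\nu$, where
\begin{align*}
\mu_1(x)&=1+\int_{-\infty}^xq\mu_2\,dy,&
\mu_2(x)&=\int_{-\infty}^xe^{2i\lam(x-y)}s\mu_1\,dy,\\
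\nu_1(x)&=-\int_x^\infty e^{2i\lam(y-x)}q\nu_2\,dy,&
\nu_2(x)&=1-\int_x^\infty s\nu_1\,dy .
\end{align*}
The exponentials have modulus at most $1$, so the $n$th term of either Neumann
series is bounded by $(\norm{q}{1}+\norm{s}{1})^n/n!$. Hence $\mu$ and $\nu$
exist, are uniformly bounded, and have the stated regularity in $\lam$. They
also depend continuously on $(q,s)\in L^1\times L^1$, uniformly in $x$ and
$\lam$. Letting $x\to-\infty$ we find
\[
a=\mu_1\nu_2-\mu_2\nu_1=1-\int_\R s\nu_1\,dy,\qquad
\beta=-\int_\R e^{2i\lam y}q\nu_2\,dy,
\]
which proves (iv).

An integration by parts gives
\begin{equation}\label{ibp}
2i\lam\nu_1(x)=q(x)\nu_2(x)
+\int_x^\infty e^{2i\lam(y-x)}(q'\nu_2+qs\nu_1)\,dy .
\end{equation}
So $\nu_1=O(|\lam|^{-1})$. The same bound follows for $\nu_2-1$ and $a-1$ from
their integral formulas, and then for $\mu_1-1$ from
$a=\mu_1\nu_2-\mu_2\nu_1$. Solving
$f_2'=(2i\lam+\frac i2|q|^2)f_2+\lam\bar qf_1$ from $-\infty$ gives
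$|f_2|\le|\lam|\norm{q}{1}\norm{f_1}{\infty}$. This proves (i).

As $\Imag\lam\to+\infty$, both $\mu_2(x)$ and the integral in \eqref{ibp} tend
to $0$ by dominated convergence, which gives (ii). For (iii), multiply
\eqref{ibp} by $e^{2i\lam x}$, let $x\to-\infty$, and use the bounds on $\nu_1$
and $\nu_2-1$.
\end{proof}

\begin{corollary}\label{cor:R}
There is an $R$, depending only on $K$, such that \eqref{hyp} holds and
$\int_{|\lam|\ge R}r\,d\lam\lesssim1$.
\end{corollary}

\begin{proof}
Let $v(\lam)=\int e^{2i\lam y}q'(y)\,dy$. Then $\norm{v}{X}\lesssim1$, so
\eqref{X} gives $\norm{v}{1}\lesssim1$ and $|\lam|^{1/2}|v(\lam)|\lesssim1$. By
Lemma \ref{lem:jost}(i) there is $R_0(K)\ge1$ such that $|a|\ge1/2$ for
$|\lam|\ge R_0$. For real $\lam$ with $|\lam|\ge R_0$, Lemma
\ref{lem:jost}(iii) gives
\[
r(\lam)\lesssim|\lam|^{-1/2}|v(\lam)|+|\lam|^{-3/2}.
\]
On this set, therefore, $\int r\lesssim1$ and $|\lam|r\le C(K)$. Take
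$R=\max(R_0,2C(K))$.
\end{proof}

\subsection{Time Evolution}

\begin{lemma}\label{lem:time}
For the solution in Lemma \ref{lem:local} and all $t\in I$,
\[
a(\lam,t)=a(\lam,0),\qquad\beta(\lam,t)=e^{-4i\lam^2t}\beta(\lam,0).
\]
\end{lemma}

\begin{proof}
By \eqref{lip.loc} and Lemma \ref{lem:jost}(iv), we may assume that the solution
is smooth. By the maximum principle, we may assume that $\lam$ is real. In terms
of $s=-\frac i2\bar p$, the system \eqref{sys} reads $q_t=iq_{xx}-2iq^2s$,
$s_t=-is_{xx}+2is^2q$. Equivalently,
\[
A_t-B_x+[A,B]=0,\qquad
B=\begin{pmatrix}-2i\lam^2-iqs&2\lam q+iq_x\\
2\lam s-is_x&2i\lam^2+iqs\end{pmatrix}.
\]
Let $S=S(x,y)$ be the propagator of $\chi'=A\chi$ from $y$ to $x$. Then
\begin{equation}\label{St}
S_t=B(x)S-SB(y),
\end{equation}
because both sides solve $Z_x=AZ+A_tS$ and vanish at $x=y$.

Let $\sigma=\operatorname{diag}(1,-1)$, and let $x\to-\infty$, $y\to+\infty$.
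Since $q,s\in L^1$, the matrix $e^{i\lam x\sigma}S(x,y)e^{-i\lam y\sigma}$
converges to a matrix $S_\infty$, whose second column is $(\beta,a)^T$. Also
$B(x)$ and $B(y)$ tend to $-2i\lam^2\sigma$. All these matrices are bounded on
compact time intervals, so we may pass to the limit in the time-integrated form
of \eqref{St}. We obtain $\partial_tS_\infty=-2i\lam^2[\sigma,S_\infty]$, whose
second column says that $\beta_t=-4i\lam^2\beta$ and $a_t=0$.
\end{proof}

\section{The Pointwise Bound}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(i)}, given Theorem
\ref{thm:bound}]
Let $\norm{q_0}{H^{2,2}}\le K$ and choose $R$ for $q_0$ by Corollary
\ref{cor:R}. By \eqref{cons} and Lemma \ref{lem:time}, the potential $q(t)$ has
the same $M$, $a$ and $r$ as $q_0$. Theorem \ref{thm:bound} therefore gives
$\norm{q(t)}{\infty}\le C(K)$ for all $t\in I$, and Proposition \ref{prop:cont}
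applies.
\end{proof}

\subsection{Jost Solutions On and Off the Real Axis}

For a vector function $v$ of $\lam$, define
\[
v^*(\lam)=\big(\,\overline{v_2(\bar\lam)},\ \lam\,\overline{v_1(\bar\lam)}\,\big)^T .
\]

\begin{lemma}\label{lem:real}
For real $\lam$,
\begin{equation}\label{real}
|h_2|^2=1+\lam|h_1|^2,\qquad f=a\,h^*-\lam\bar\beta e^{2i\lam x}h .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ solves \eqref{LS}, so does $\psi^*$. Thus $e^{-i\lam x}f$,
$e^{-i\lam x}h^*$ and $e^{i\lam x}h$ are solutions, and their Wronskians do not
depend on $x$. Evaluating at $+\infty$ and at $-\infty$ respectively, we get
\[
\det(h^*,h)=1,\qquad e^{-2i\lam x}\det(h^*,f)=-\lam\bar\beta .
\]
The first of these is the first identity in \eqref{real}. Since $\det(f,h)=a$,
Cramer's rule gives the second.
\end{proof}

\begin{lemma}\label{lem:mass}
For $\Imag\lam>0$ and all $x$,
\[
|f_2h_1|\le e^{\kappa M/4},\qquad
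\kappa=\frac{|\lam|+\Real\lam}{\Imag\lam}=\cot\frac{\arg\lam}2 .
\]
\end{lemma}

\begin{proof}
Put $\eta=\Imag\lam$, $c=|\lam|+\lam$ and $Q(v)=|\lam||v_1|^2+|v_2|^2$. Note
that $|c|^2=2\kappa\eta|\lam|$. Using \eqref{LS} and completing the square, we
find
\begin{align*}
Q(f)'&=2\Real(c\bar qf_1\bar f_2)-4\eta|f_2|^2
\le\frac{|cqf_1|^2}{4\eta}\le\frac\kappa2|q|^2Q(f),\\
-Q(h)'&=-2\Real(c\bar qh_1\bar h_2)-4\eta|\lam||h_1|^2
\le\frac{|cqh_2|^2}{4\eta|\lam|}\le\frac\kappa2|q|^2Q(h).
\end{align*}
Integrate the first inequality over $(-\infty,x)$ and the second over
$(x,\infty)$. Since $Q(f)\to|\lam|$ at $-\infty$ and $Q(h)\to1$ at $+\infty$,
\[
|\lam||f_2h_1|^2\le Q(f)Q(h)\le|\lam|e^{\kappa M/2}.\qedhere
\]
\end{proof}

\subsection{The Contour Integral}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
We may assume that $M>0$. Fix $x$, and let
\[
\Omega=\{\lam\in\bbC^+:|\lam|>2R\ \text{ or }\ \arg(\lam-R)<\pi/4\}.
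\]
The boundary of $\Omega$ consists of $\Gamma=(-\infty,-2R]\cup(R,\infty)$ and a
curve $\gamma$ from $-2R$ to $R$. This curve follows the circle $|\lam|=2R$
clockwise to the point $R+(1+i)\eta_0$, where $\eta_0=\frac12(\sqrt7-1)R$, and
then runs straight to $R$. Since $R/2<\eta_0<R$, its length is less than $8R$.
Define
\[
g=\frac{f_2h_1}{a},\qquad
\varphi(\lam)=\exp\Big(-\frac{2MR}{\lam-R}\Big),\qquad
F=\Big(1+\frac{iR}\lam\Big)\varphi\,g .
\]
On $\overline\Omega$ we have $|\lam|\ge R$, so $|a|\ge1/2$ and
$|1+iR/\lam|\le2$. Also $\varphi\to0$ as $\lam\to R$ within $\overline\Omega$.
Hence $F$ is analytic in $\Omega$ and extends continuously to
$\overline\Omega$. Note that $|\varphi|\le e^{2M}$ for $|\lam|\ge2R$.

\medskip
\textbf{(1) On $\Gamma$.} Lemma \ref{lem:real} gives
$g=\lam|h_1|^2-\lam\bar\rho e^{2i\lam x}h_1h_2$, and
\[
2|\lam\rho h_1h_2|\le r\big(|\lam||h_1|^2+|h_2|^2\big)
\le r+2r|\lam||h_1|^2\le r+R|h_1|^2
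\]
by \eqref{real} and \eqref{hyp}. Therefore
\[
\Imag\Big[\Big(1+\frac{iR}\lam\Big)g\Big]\ge R|h_1|^2-2|\lam\rho h_1h_2|\ge-r .
\]
Since $0<\varphi\le e^{2M}$ on $\Gamma$, we conclude that
$\Imag F\ge-e^{2M}r$ there.

\medskip
\textbf{(2) On $\gamma$.} On the segment, $\lam=R+(1+i)\eta$ and
$\kappa\le4R/\eta$. Lemma \ref{lem:mass} gives $|g|\le2e^{MR/\eta}$, while
$|\varphi|=e^{-MR/\eta}$, so $|F|\le4$. On the arc we have
$\kappa\le4R/\eta_0\le8$, because $\kappa$ is a decreasing function of
$\arg\lam$, and so $|g|\le2e^{2M}$. Thus $|F|\le4e^{4M}$ on all of $\gamma$.

\medskip
\textbf{(3) At infinity.} By Lemma \ref{lem:jost}(i) and (ii), $\lam F$ is
bounded in $\Omega$ and tends to $|q(x)|^2/4$ along each ray with
$0<\arg\lam<\pi$. By dominated convergence, the counterclockwise integral of $F$
over the upper semicircle $|\lam|=\ell$ tends to $i\pi|q(x)|^2/4$ as
$\ell\to\infty$.

\medskip
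Now apply Cauchy's theorem in $\Omega\cap\{|\lam|<\ell\}$ and take imaginary
parts:
\begin{align*}
\frac\pi4|q(x)|^2
&=-\lim_{\ell\to\infty}\int_{\Gamma\cap[-\ell,\ell]}\Imag F\,d\lam
-\Imag\int_\gamma F\,d\lam\\
&\le e^{2M}\int_\Gamma r\,d\lam+32Re^{4M}.
\end{align*}
Since $128/\pi<41$, this proves \eqref{bound}.
\end{proof}

\section{Inverse Scattering Solution to DNLS}\label{sec:ist}

It remains to identify the solution with \eqref{formula}. Since $q(t)$ is
already known to exist, its own Jost solutions solve the RHP.

\begin{lemma}\label{lem:RHP}
Let $q\in U$ and $\rho=\calR q$. Then Problem \ref{RHP} has exactly one solution
for each $x$, and $\calI\rho=q$.
\end{lemma}

\begin{proof}
On the closed upper half-plane, $a$ is continuous, has no zeros and tends to $1$
at infinity. So $\inf|a|>0$. With $\alpha(\lam)=\overline{a(\bar\lam)}$, define
a matrix $\Phi$ by its columns:
\[
\Phi=\Big(\frac fa,\ h\Big)\ \text{ in }\bbC^+,\qquad
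\Phi=\Big(h^*,\ \frac{f^*}{\lam\alpha}\Big)\ \text{ in }\bbC^- .
\]
Then $\Phi$ is analytic and $\det\Phi=1$. By Lemma \ref{lem:jost}(i), $\Phi$ is
bounded and its first row $\mathbf N$ is $(1,0)+O((1+|\lam|)^{-1})$. Hence
$\mathbf N-(1,0)\in\mathcal H^2(\bbC^\pm)$.

For real $\lam$ we have $h^{**}=\lam h$. The second identity in \eqref{real} and
its image under $*$ therefore give
\[
\Phi_+=(h^*,h)\begin{pmatrix}1&0\\-\lam\bar\rho e^{2i\lam x}&1\end{pmatrix},
\qquad
\Phi_-=(h^*,h)\begin{pmatrix}1&-\rho e^{-2i\lam x}\\0&1\end{pmatrix}
\]
for $\lam\ne0$. So $\Phi_+=\Phi_-J$, and $\mathbf N$ solves Problem \ref{RHP}.
By Lemma \ref{lem:jost}(ii), $2i\lam N_2\to q(x)$ nontangentially in both
half-planes.

If $D$ is the difference of two solutions, then $D\Phi^{-1}$ lies in
$\mathcal H^2(\bbC^\pm)$ and has equal boundary values from the two sides. The
two Hardy spaces are orthogonal in $L^2(\R)$, so $D=0$.
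\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\textup{(ii)}]
Since $\inf|a|>0$ for $q\in U$, Lemma \ref{lem:jost}(iv) shows that $U$ is open.
It contains $0$, for which $a\equiv1$. If $q_0\in U$, Lemma \ref{lem:time} gives
$q(t)\in U$ and $\calR q(t)=e^{-4i\lam^2t}\calR q_0$. Now apply Lemma
\ref{lem:RHP} to $q(t)$.
\end{proof}

\appendix

\section{Gauge Computations}\label{app}

\subsection{Proof of \texorpdfstring{\eqref{LP}}{the identity for LP}}

Let $q\in C(I,H^2)$ and $p\in C(I,H^1)$ satisfy $Lq=-iq^2\bar p$. Then
$q\in C^1(I,L^2)$, and
\begin{align*}
L(q_x)&=-iq^2\bar p_x-2iqq_x\bar p,\\
L(|q|^2q)&=2|q|^2Lq+q^2\big(2\bar q_{xx}-\overline{Lq}\big)
+2\bar qq_x^2+4q|q_x|^2 .
\end{align*}
Hence
\[
LP=-iq^2\bar p_x-2iqP\bar p+\tfrac12|q|^4p
+\big[\,i\bar qq_x^2+iq^2\bar q_{xx}+2iq|q_x|^2\,\big].
\]
The bracket is the sum of the four expressions
\begin{align*}
iP^2\bar q&=i\bar qq_x^2-|q|^4q_x-\tfrac i4|q|^6q,\\
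iq^2\bar P_x&=iq^2\bar q_{xx}+\tfrac12|q|^4q_x+|q|^2q^2\bar q_x,\\
2iqP\bar P&=2iq|q_x|^2+|q|^4q_x-|q|^2q^2\bar q_x+\tfrac i2|q|^6q,\\
-\tfrac12|q|^4P&=-\tfrac12|q|^4q_x-\tfrac i4|q|^6q,
\end{align*}
and \eqref{LP} follows.

\subsection{The Transformation \texorpdfstring{\eqref{gauge}}{from u to q}}

Let $\theta=\int_{-\infty}^x|q|^2\,dy$, so that $u=e^{i\theta}q$. The maps
$q\mapsto e^{\pm i\theta}$ from $H^2$ to $W^{2,\infty}$ are Lipschitz on bounded
sets. Since $|u|=|q|$, both \eqref{gauge} and its inverse are Lipschitz on
bounded subsets of $H^{2,2}(\R)$. Either of \eqref{DNLS1} and \eqref{DNLS2}
implies that $\theta_t=-2\Imag(\bar qq_x)-\frac12|q|^4$. Given this,
\[
Lu-i(|u|^2u)_x=e^{i\theta}\big(Lq+iq^2\bar q_x+\tfrac12|q|^4q\big),
\]
so the two equations are equivalent.

\end{document}
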